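# Higher Chow cycles on very general curves in a fixed surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller-Stach and Saito proved that $CH^{r+1}(U,r+1)\to CH^r(Z,r)^{\rm ind}$ is rationally surjective for $r=1,2$. Here $Z$ is a very general union of hypersurface sections of a very general surface $X\subset\mathbb P^3$ of degree at least $r+4$, and $U=X\setminus Z$. For $r=2$ they also restrict the degrees of the sections. We prove surjectivity with integer coefficients, for sections of all degrees, on every smooth surface in $\mathbb P^3$ other than the quadric. On the quadric it fails. We also compute the target groups, and treat all smooth complete intersection surfaces of degree at least 3. For sections of degree at least 2, we treat all smooth projective surfaces of degree at least 3.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a smooth connected complex projective surface of degree $d$, with hyperplane class $H$. Let $Z=Z_1\cup\dots\cup Z_m$ be a simple normal crossing divisor, where $Z_i$ is cut out by a form $G_i$ of degree $e_i$. Put $U=X\setminus Z$ and
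$$CH^r(Z,r)^{\rm ind}=\operatorname{coker}\Big(\bigoplus_i CH^r(Z_i,r)\to CH^r(Z,r)\Big).$$
Localization gives a map
$$\partial_r:CH^{r+1}(U,r+1)\longrightarrow CH^r(Z,r)^{\rm ind}.$$
It is surjective exactly when every class in $CH^{r+1}(X,r)$ supported on $Z$ is a sum of classes supported on single components.

### Previous results

Müller-Stach and Saito [MS, Theorem 0-1], building on [M], proved the following for a very general pair $(X,Z)$ with $N=3$.

1. $\partial_1\otimes\mathbb Q$ is surjective if $d\ge5$.
2. $\partial_2\otimes\mathbb Q$ is surjective if $d\ge6$ and $(e_i,e_j,e_l)\ne(1,1,2)$ for all distinct $i,j,l$.

Their proof rests on the Jacobian ring computations of Asakura and Saito [AS1, AS2, AS3]. In [AS2] it is also shown that symbols span the Hodge classes in $H^2(U,\mathbb Q(2))$ for very general complete intersection pairs whose multidegree satisfies $\sum d_i\ge N+1$. On a subfamily, that bound increases by the codimension of the subfamily. I know of no later improvement of (1) or (2).

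### New results

We fix $X$ and a countable algebraically closed field of definition $k_0\subset\mathbb C$. Let $P_e$ be the linear system on $X$ cut out by forms of degree $e$. Throughout, $Z$ is **very general**: the point $(Z_1,\dots,Z_m)\in\prod P_{e_i}$ lies in no proper subvariety defined over $k_0$. No genericity is required of $X$.

Put
$$\Lambda=\Big\{\mu\in\mathbb Z^m:\sum\mu_ie_i=0\Big\},\qquad G^\mu=\prod G_i^{\mu_i}\in\mathcal O(U)^*.$$

**Theorem A.** *Let $X$ be arbitrary, and suppose that at most one $Z_i$ is rational. Then $\lambda\wedge\mu\mapsto\partial_1\{G^\lambda,G^\mu\}$ is an isomorphism $\bigwedge^2\Lambda\cong CH^1(Z,1)^{\rm ind}$. In particular, $\partial_1$ is surjective.*

**Theorem B.** *Suppose that $d\ge3$ and that one of the following holds:*

*(a) $X$ is a complete intersection;*

*(b) $e_i\ge2$ for all $i$.*

*Then $\partial_2$ is surjective with integer coefficients. The symbols $\{G^\lambda,G^\mu,G^{\mu'}\}$ and $\{G^\lambda,G^\mu,b\}$, for $b\in\mathbb C^*$, give an isomorphism*
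$$\Big(\textstyle\bigwedge^3\Lambda\ \oplus\ \big(\bigwedge^2\Lambda\otimes\mathbb C^*\big)\Big)\otimes\mathbb Q\ \cong\ CH^2(Z,2)^{\rm ind}\otimes\mathbb Q .$$

**Corollary C.** *Let $X\subset\mathbb P^3$ be any smooth surface and let $r\in\{1,2\}$. Then $\partial_r$ is surjective for very general $Z$ of every multidegree $(e_1,\dots,e_m)$ if and only if $d\neq2$.*

Thus the degree bounds of [MS] are replaced by the optimal condition. The genericity of $X$, the exception $(1,1,2)$ and the neglect of torsion are all removed. Section 8 gives a consequence in higher dimension.

Theorem A is a short monodromy argument, and the main result is Theorem B. To prove it, we move the curve of largest degree in a pencil that fixes its intersection with another component. The tame symbols at these base points turn out to be constant along the pencil. A norm then produces an element of $K_2$ of the function field of $X$, and we compute the constants from the special members of the pencil.

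Lemma 2.1 is the classical uniform position argument [ACGH, III.1]. The use of pencils with integral members to control Picard groups is familiar from Franchetta-type theorems; compare [W]. Lemma 4.3 uses an algebraic form of the infinitesimal invariant of Griffiths, Green and Voisin.

## 2. Conventions and the case $r=1$

We may assume that $X$ spans $\mathbb P^N$. All fields contain $k_0$. For $s\in P_e$, let $C_s$ be the corresponding curve and $G_s$ an equation of it. We scale $G_i$ so that it has the same field of definition as $Z_i$. Rescaling does not affect the theorems.

Let $k$ be algebraically closed, and let $s$ be a point of a $k$-variety with values in a larger field. We write $k(s)$ for its field of definition. The *codimension of $s$ over $k$* is the codimension of the smallest $k$-subvariety containing it. We call $s$ *$k$-generic* if this is zero.

A *monomial* in forms $G_\alpha$ is a function $b\prod G_\alpha^{\mu_\alpha}$ of total degree zero, with $b$ a nonzero constant. The divisor of a function on an integral curve always means the associated zero-cycle.

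Our tame symbol along a prime divisor sends $\{f,u\}$ to $\bar u^{\operatorname{ord}f}$ when $u$ is a unit. We use four standard facts.

* **(K1)** On an excellent integral scheme of dimension two, the divisors of the tame symbols of an element of $K_2$ of the function field sum to zero [Ka].
* **(K2)** For a finite extension of function fields, the tame symbol of a norm at a place is the product of the norms of the tame symbols at the places above it [GS, Ch. 7].
* **(K3)** An element of $K_2$ with trivial tame symbols along all curves through a smooth point $p$ of a surface comes from $K_2(\mathcal O_p)$ [Q].
* **(K4)** For a smooth projective curve $T$, the cokernel $CH^2(T,1)$ of the tame symbol injects under extensions of algebraically closed fields. This follows by spreading out and specializing.

Put $D_{ij}=Z_i\cap Z_j$. As in [MS, Proposition 1-1], localization gives the following descriptions.

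* $CH^1(Z,1)^{\rm ind}$ consists of the families $n_{ij}:D_{ij}\to\mathbb Z$, with $n_{ji}=-n_{ij}$, such that $\sum_j\sum_p n_{ij}(p)[p]$ is principal on $Z_i$ for each $i$.
* $I(Z):=CH^2(Z,2)^{\rm ind}$ consists of the families $a_{ij}:D_{ij}\to\mathbb C^*$, with $a_{ji}=a_{ij}^{-1}$, such that for each $i$ some $\xi_i\in K_2(\mathbb C(Z_i))$ has tame symbol $a_{ij}(p)$ at every $p\in D_{ij}$ and $1$ elsewhere.

The lattice $\Lambda$ is a direct summand of $\mathbb Z^m$. So $\bigwedge^q\Lambda$ is the group of alternating integer tensors whose contraction with $(e_1,\dots,e_m)$ vanishes. Up to a universal sign, and modulo torsion when $r=2$, the symbol maps of the theorems are
$$
\begin{aligned}
c\in\textstyle\bigwedge^2\Lambda&:\quad n_{ij}(p)=c_{ij},\\
c\otimes b\in\textstyle\bigwedge^2\Lambda\otimes\mathbb C^*&:\quad a_{ij}(p)=b^{c_{ij}},\\
c\in\textstyle\bigwedge^3\Lambda&:\quad a_{ij}(p)=\textstyle\prod_{l\ne i,j}G_l(p)^{c_{ijl}}.
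\end{aligned}\tag{2.1}
$$

**Lemma 2.1.** *Let $k\subset\Omega$ be algebraically closed fields, and let $T\subset X_k$ be a smooth connected curve of positive genus.*

*(i) If $p\in T(\Omega)$ and $[p]\in\operatorname{Pic}(T)_{\mathbb Q}\subset\operatorname{Pic}(T_\Omega)_{\mathbb Q}$, then $p\in T(k)$.*

*(ii) Let $s\in P_e(\Omega)$ be $k$-generic and put $D=T\cap C_s$. If $n:D\to\mathbb Q$ satisfies $\sum n(p)[p]\in\operatorname{Pic}(T)_{\mathbb Q}$, then $n$ is constant.*

*Proof.* (i) The curve embeds in its Jacobian. A point of the Jacobian with a nonzero multiple defined over $k$ is itself defined over $k$.

(ii) The variety of triples $(p,p',s)$ with $p\ne p'$ in $T\cap C_s$ is a projective bundle over the complement of the diagonal in $T^2$. It is therefore irreducible, so $\operatorname{Aut}(\Omega/k(s))$ is 2-transitive on $D$. Hence $\mathbb Q^D/\mathbb Q$ is an irreducible representation.

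The functions $n$ in question form a subrepresentation containing the constants. It is proper by (i), since no point of $D$ is defined over $k$. ∎

**Corollary 2.2.** *Suppose $Z_i$ has positive genus. A rational function on $Z_i$ with divisor supported on $\bigcup_jD_{ij}$ is a monomial in the $G_j$, $j\ne i$.*

*Proof.* Fix $j$, and apply Lemma 2.1 over the algebraic closure of the field of definition of all the curves except $Z_j$. It shows that the divisor has constant coefficient on $D_{ij}$. Since the divisor has degree zero, it is the divisor of a monomial. ∎

*Proof of Theorem A.* One of $Z_i,Z_j$ has positive genus, so each $n_{ij}$ is constant. Taking degrees on $Z_i$ gives $\sum_jn_{ij}e_j=0$. Now use (2.1). ∎

## 3. Rigidity

In Sections 3–7 we assume the hypotheses of Theorem B.

In case (a), $K_X=\kappa H$ with $\kappa\ge-1$. So smooth hyperplane sections have positive genus, and every line on $X$ has negative self-intersection. In both cases, the genus $g$ of a smooth member of $P_e$ satisfies
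$$2g-2\ge e\big((e-1)d-2\big),$$
so $g\ge2$ when $e\ge2$. In particular, all the $Z_i$ have positive genus.

Call $a\in I(Z)$ *normalized* if $\prod_{p\in D_{ij}}a_{ij}(p)=1$ for all $i,j$. For arbitrary $a$, Weil reciprocity shows that the geometric means
$$\Big(\prod_{p\in D_{ij}}a_{ij}(p)\Big)^{1/(de_ie_j)}$$
define an element of $\bigwedge^2\Lambda\otimes\mathbb C^*\otimes\mathbb Q$. So a power of $a$ is the product of a normalized element and a boundary of symbols.

The next lemma is (K1) applied to a curve over a discrete valuation ring.

**Lemma 3.1.** *Let $\nu$ be a discrete valuation of a field $F$, trivial on $k_0$. Consider a flat projective curve over its valuation ring, with smooth generic fibre $T$ and geometrically integral special fibre. Suppose $\xi\in K_2(F(T))$ has tame symbols $a_p$ at certain $F$-points $p$, and $1$ elsewhere. Then $\sum\nu(a_p)[\bar p]$ is principal on the special fibre, where $\bar p$ is the reduction of $p$.*

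**Lemma 3.2.** *Let $a$ be normalized and fix $j$. Suppose that $Z_j$ and all points of $\bigcup_lD_{jl}$ are defined over an algebraically closed field $k\subset\mathbb C$. Then all the values $a_{jl}(p)$ lie in $k$.*

*Proof.* Define $\xi_j$ over a finitely generated extension $F/k$. Let $\nu$ be any discrete valuation of $F$ trivial on $k$. By Lemma 3.1, $\sum_{l,p}\nu(a_{jl}(p))[p]$ is principal on $Z_j$.

By Corollary 2.2, $\nu\circ a_{jl}$ is constant on $D_{jl}$. Its sum is zero, so it vanishes. An element of $F^*$ killed by all such $\nu$ lies in $k$. ∎

## 4. Degenerate curves

Order the components so that $e:=e_m$ is the largest degree, and put $P=P_e$. The singular members of $P$ form an irreducible hypersurface $X^\vee$. Its generic member has exactly one singular point, an ordinary node [SGA7].

**Lemma 4.1.** *Suppose $s\in P$ has codimension at most 2 over an algebraically closed field $k$, and $C_s$ is not integral. Then the codimension is exactly 2 and all the $e_i$ equal $e$. Moreover $C_s=A+B$, with $A,B$ integral and $[A]\notin\mathbb QH$.*

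*Proof.* **The case $e\ge2$.** Take any decomposition $C_s=A+B$ into nonzero effective divisors, with $\alpha=\deg A\le\deg B$.

By the Leibniz rule, the derivative of $G_s$ under any $k$-derivation of the coefficients vanishes on the scheme $A\cap B$. These derivatives and $G_s$ span a subspace of codimension at most 2. Forms of degree $e$ separate subschemes of length at most 3. So $A$ and $B$ have no common component, and $A\cdot B$ is at most the codimension of $s$.

The Hodge index theorem gives
$$2\ge A\cdot B=e\alpha-A^2\ge\alpha(e-\alpha/d).$$
For $2\le\alpha\le ed/2$ the right side is at least $2(2-2/3)>2$. Hence $A$ is a line, and $A^2\le1/d$ gives $A^2\le0$. This forces $e=2$, $A^2=0$ and $A\cdot B=2$. Thus the codimension is 2 and $[A]\notin\mathbb QH$. Such a line excludes case (a), so all $e_i=2$.

If $B=B_1+B_2$ with $1\le\deg B_1\le\deg B_2$, then both parts of $(A+B_1)+B_2$ have degree at least 2. We have just excluded this, so $B$ is integral.

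**The case $e=1$.** Now $X$ is a complete intersection and all $e_i=1$. Choose an integral component $A$ of $C_s$ not defined over $k$, and put $B=C_s-A$. Since $H^1(\mathcal O_X)=0$, the systems $|A|$ and $|B|$ are defined over $k$. Hence $\dim|A|\ge1$ and
$$N-2\le\operatorname{trdeg}_kk(s)\le\dim|A|+\dim|B|.$$
By linear normality, $|A|$ parametrizes the hyperplanes containing $B$. If $\dim|B|=0$, it follows that $B$ is a line and that the codimension is 2. Since $B^2<0$, we are done in this case.

Suppose $\dim|B|\ge1$. Choose independent sections $\alpha_1,\alpha_2$ of $\mathcal O(A)$ and $\beta_1,\beta_2$ of $\mathcal O(B)$. The linear forms $x_{ij}=\alpha_i\beta_j$ give a quadric $Q=\det(x_{ij})$ containing $X$. It is nonzero by unique factorization.

A third independent section of either bundle would give three independent quadrics with a linear syzygy. This is impossible, because independent quadrics in the ideal of a nondegenerate complete intersection form a regular sequence. So $|A|$ and $|B|$ are pencils, and $N\le4$.

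Since $d\ge3$, we get $N=4$. The codimension is therefore 2, and $B$ is generic in its pencil. The quadric $Q$ is one of the two equations of the smooth surface $X$, so $X$ misses its singular locus. Hence both pencils are free of base points. Thus $A^2=0$ and $B$ is smooth. Finally, $B$ lies in a plane, so it is integral. ∎

For $s$ a $k_0$-generic point of $X^\vee$, the curve $C_s$ is integral by Lemma 4.1. Put
$$W_s=\big(\{\chi\in\mathbb C(C_s)^*:\operatorname{div}\chi=0\}/\mathbb C^*\big)\otimes\mathbb Q .$$
On the normalization, such a function $\chi$ has divisor $n([x']-[x''])$, where $x',x''$ lie over the node. So $\dim W_s\le1$.

**Lemma 4.2.** *If $e\ge2$, then $W_s=0$.*

*Proof.* The node $x$ is $k_0$-generic in $X$. Over $\overline{k_0(x)}$, the curve $C_s$ is generic among members of $P$ singular at $x$.

We first find a member whose only singularity is an ordinary cusp at $x$. Choose a linear form $z$ whose section has an ordinary node at $x$ and no other singularity. Choose a general linear form $y$ vanishing at $x$. Consider the system spanned by the forms $y^2f$ and $z\ell f$, where $\deg f=e-2$ and $\ell$ is a linear form vanishing at $x$.

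Its base locus $X\cap\{y=z=0\}$ is finite. At each base point other than $x$, some $z\ell f$ defines a curve that is smooth there. So the general member is smooth away from $x$. In local coordinates $(u,y)$ at $x$, its quadratic term is a nonzero multiple of $y^2$, and its coefficient of $u^3$ is nonzero. This is an ordinary cusp.

Blow up $x$, with exceptional curve $E$. The normalization of $C_s$ now specializes, in a family of smooth projective curves, to a curve tangent to $E$. There $x'=x''$. In characteristic zero, a torsion section of the relative Jacobian that specializes to zero is zero. So if $[x']-[x'']$ were torsion, it would vanish. This is impossible, since the normalization has genus $g-1\ge1$. ∎

For $e=1$ the space $W_s$ can be nonzero, as it is on a cubic surface. We use the following substitute. Each pair $(C_s,\chi)$ with $\operatorname{div}\chi=0$ defines a class in $CH^2(X,1)$.

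**Lemma 4.3.** *Let $e=1$, and let $L\subset P$ be a $k_0$-generic line. Then $\operatorname{Aut}(\mathbb C/k_0(L))$ acts trivially on*
$$R=\ker\Big(W:=\bigoplus_{s\in L\cap X^\vee}W_s\longrightarrow\big(CH^2(X,1)/H\cdot\mathbb C^*\big)\otimes\mathbb Q\Big).$$

*Proof.* The irreducible variety $X^\vee\times X^\vee$ has the same dimension as the Grassmannian of lines in $P$. So every pair $(s,s')$ of distinct points of $L\cap X^\vee$ is $k_0$-generic in it. In particular, the group is 2-transitive on $L\cap X^\vee$. We may assume that each $W_s$ has dimension one.

*Claim: $R\cap(W_s\oplus W_{s'})=0$.* Take an element of this intersection. After passing to a multiple, we may represent it by functions $\chi,\chi'$ with $\chi'$ defined over $k_1=\overline{k_0(s')}$. After taking a further multiple and rescaling $\chi$, there is $\sigma\in K_2(\mathbb C(X))$ with tame symbols $\chi$ on $C_s$, $\chi'$ on $C_{s'}$, and $1$ elsewhere.

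Choose a $k_1$-derivation $\delta$ of $\mathbb C$ with $\delta G_s\notin\mathbb CG_s$. It acts on $\mathbb C(X)$ through the coefficients and preserves all local rings. The formula
$$\omega\{f,g\}=\frac{\delta f}{f}\,\frac{dg}{g}-\frac{\delta g}{g}\,\frac{df}{f}$$
defines a homomorphism $K_2(\mathbb C(X))\to\Omega^1_{\mathbb C(X)/\mathbb C}$.

Let $f$ be a local equation of a curve $\Gamma$. Along $\Gamma$, the form $\omega$ is regular on symbols of units. It is also regular on $\{f,1+fu\}$ for regular $u$, where it equals $(\delta f\,du-\delta u\,df)/(1+fu)$. Hence $\omega(\sigma)-\omega\{f,g\}$ is regular along $\Gamma$ for any unit $g$ lifting the tame symbol of $\sigma$.

For $\Gamma\ne C_s$ we can take either $g=1$ or $f,g\in k_1(X)$, so $\omega(\sigma)$ has no pole there. Along $C_s$ it has at most a simple pole. Thus $\omega(\sigma)\in H^0(X,\Omega^1_X(1))$.

This group is zero, by the Euler and conormal sequences and the vanishing of $H^1(\mathcal O_X(t))$ for all $t$. So $\delta f\,dg-\delta g\,df$ vanishes along $C_s$. Pulling back to $C_s$ gives $(\delta f)|_{C_s}\,d\chi=0$, so $\chi$ is constant. By symmetry $\chi'$ is constant too. This proves the claim.

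Let $S$ be the double cover of an open subset of $X^\vee$ that parametrizes the branches at the node.

Suppose $S$ is irreducible. Then $S\times S$ is irreducible. So for $s\ne s'$, some automorphism fixes both points and acts by $+1$ on $W_s$ and by $-1$ on $W_{s'}$. Every equivariant endomorphism of $W$ is then diagonal, and hence scalar. The action factors through a finite group, so $W$ is irreducible. The claim gives $R=0$.

Suppose $S$ splits. Then $W$ is the permutation representation of a 2-transitive action. By the claim, $R$ does not contain its nontrivial irreducible summand. So $R$ lies in the invariant line. ∎

## 5. Zeros and poles of the tame symbols

Fix a normalized $a\in I(Z)$, with $m\ge2$. Write
$$Z_m=C_\eta,\qquad Z'=Z_1\cup\dots\cup Z_{m-1},\qquad\Sigma=\operatorname{Sing}Z'.$$
Let $k\subset\mathbb C$ be any algebraically closed field over which $Z_1,\dots,Z_{m-1}$ are defined and $\eta$ is generic.

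By Lemma 3.2 and (K4), we may assume that all points of the $D_{ij}$, all values of $a$, and all the $\xi_i$ are defined over a finite extension of $k(\eta)$. Let $F\subset\mathbb C$ be any algebraic extension of $k(\eta)$ containing this one.

Let $\nu$ be a discrete valuation of $F$, trivial on $k$, whose centre is a prime divisor $\Delta\subset P_k$. The reduction $s$ of $\eta$ is a generic point of $\Delta$, and we work over $\overline{k(s)}$. The curve $C_s$ is integral by Lemma 4.1. It differs from every $Z_l$ with $l<m$, since it is not defined over $k$. Put
$$z_l(\nu)=\sum_{p\in D_{ml}}\nu(a_{ml}(p))\,[\bar p]\qquad(l<m).$$
This cycle is supported on $C_s\cap Z_l$. Applying Lemma 3.1 to $\xi_l$ and to $\xi_m$ gives:

* **(5.1)** the class of $z_l(\nu)$ on $Z_l$ is defined over $k$;
* **(5.2)** $\sum_lz_l(\nu)$ is principal on $C_s$.

**Lemma 5.1.** *Let $q\in\Sigma$, and let $s$ be $k$-generic in the hyperplane of curves through $q$. Then $C_s$ is smooth, is transversal to both branches of $Z'$ at $q$, and contains no other point of $\Sigma$. Moreover $[q]\notin\mathbb QH$ in $\operatorname{Pic}(C_s)_{\mathbb Q}$.*

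*Proof.* The first assertions follow from very ampleness. The point $q$ is $k_0$-generic in $X$, so $(q,s)$ is $k_0$-generic in the universal curve. Hence $q$ is not defined over $\overline{k_0(s)}$. Apply Lemma 2.1(i). ∎

**Proposition 5.2.** *For each $l<m$ there is $c\in\mathbb Q$ such that $z_l(\nu)-c\,(C_s\cdot Z_l)$ is supported on $\Sigma$.*

*Proof.* If $e>e_l$, choose a general form $h$ of degree $e-e_l$ over $k$. Its curve $Z_h$ is integral and misses the finite set $C_s\cap Z_l$. If $e=e_l$, put $h=1$ and $Z_h=\emptyset$. Let $v=[G_lh]\in P(k)$, and let $L$ be the line through $s$ and $v$. The join of $v$ and $\Delta$ is either $P$ or $\Delta$.

Suppose the join is $P$. A generic point of $L$ is then $k$-generic in $P$, and it cuts the same divisor on $Z_l$ as $s$ does. The assertion follows from (5.1) and Lemma 2.1(ii).

Suppose the join is $\Delta$. Then $k_1=\overline{k(L)}$ has transcendence degree $\dim P-2$ over $k$, and $s$ is a generic point of $L$ over $k_1$. Each point of $L(k_1)\setminus\{v\}$ determines $L$, so it has codimension 2 over $k$.

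At most one of these points represents a non-integral curve. Indeed, suppose $s_1$ does. By Lemma 4.1, $e_l=e$, so $v$ is $k_0$-generic. By the same lemma, $s_1$ has codimension 2 over both $k$ and $k_0$. Hence $k_0(s_1)$ and $k$ are algebraically independent over $k_0$, and $v$ remains generic over $\overline{k_0(s_1)}$. So $L$ is a generic line through $s_1$. It meets the non-integral locus, which has codimension at least 2, nowhere else.

By (5.2), choose a function on $C_s$ with divisor $\sum_iz_i(\nu)$. Define it over a finite Galois extension of $k_1(s)$, of degree $M$, and let $f$ be its norm. The function field of $C_s$ over $k_1(s)$ is $k_1(X)$, so $f\in k_1(X)^*$.

The divisor of $f$ on $C_s$ is supported on $Z'$. Its divisor on $X$ is therefore supported on $Z'$ and on members of $L$. So it is a combination of the $Z_i$ with $i<m$, of $Z_h$, of whole members of $L$, and of at most one further curve $A$ as in Lemma 4.1. The coefficient of $A$ is zero, because $[A]\notin\mathbb QH$.

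On $C_s$, the equation of each member of $L(k_1)$ is a constant multiple of $G_lh$. Hence $f|_{C_s}$ is a monomial in $G_1,\dots,G_{m-1},h$. Let $\mu$ be the exponent of $G_l$.

Let $y\in(C_s\cap Z_l)\setminus\Sigma$. It is a base point of $L$, so it is defined over $k_1$. The coefficient of $y$ in $\operatorname{div}(f|_{C_s})$ is therefore $M$ times its coefficient in $z_l(\nu)$. It also equals $\mu\,(C_s\cdot Z_l)_y$. Take $c=\mu/M$. ∎

## 6. The pencil argument

**Proposition 6.1.** *For each $j<m$, some positive power of $a_{mj}$ is the restriction to $D_{mj}$ of a monomial in the $G_l$, $l\neq j,m$.*

*Proof.* Put $D=D_{mj}$ and $J=\{1,\dots,m-1\}\setminus\{j\}$.

**Step 1: the norm.** Choose a form $h$ of degree $e-e_j$ that is generic over the field of definition of $Z$. If $e=e_j$, take $h=1$. Let $k$ be the algebraic closure of the field of definition of $Z_1,\dots,Z_{m-1}$ and $h$.

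Let $L$ be the line through $\eta$ and $v=[G_jh]$. Put $k'=\overline{k(L)}$ and $L^\circ=L(k')\setminus\{v\}$. Then $\eta$ is a generic point of $L$ over $k'$, and every $s\in L^\circ$ has codimension one over $k$. So $C_s$ is integral, and it is either smooth or a generic nodal curve.

The base scheme of $L$ is reduced and contains $D$. Its points are defined over $k'$. Lemma 3.2, applied to $Z_j$, gives
$$a_{mj}(p)\in k'\qquad(p\in D).$$

Let $\widetilde X\to L$ be the blow-up of $X_{k'}$ at the base points, with exceptional curves $E_p$. Its generic fibre is $C_\eta$. The closed points of that fibre are the horizontal curves on $\widetilde X$.

Take the field $F$ of Section 5 to be finite over $k'(\eta)$, of degree $M$. Let $\sigma\in K_2(k'(X))$ be the norm of $\xi_m$. By (K2), its only possibly nontrivial horizontal tame symbols are:

* the constants $a_{mj}(p)^M$ on $E_p$, for $p\in D$;
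* certain functions $\phi_l$ on $Z_l$, for $l\in J$.

Write $\psi_s$ for its tame symbol on $C_s$, where $s\in L^\circ$, and $\phi_j$ for its tame symbol on $Z_j$.

**Step 2: the tame symbols.** By (K2) and the formula for the divisor of a norm, the part of $\operatorname{div}\phi_l$ lying on $C_s$ is $\sum_{\nu\mid s}z_l(\nu)$. The sum runs over the normalized places of $F/k'$ above $s$.

By Proposition 5.2, this cycle equals $c_{sl}\,(C_s\cdot Z_l)$ away from $\Sigma$, where $c_{sl}\in\mathbb Q$ and almost all $c_{sl}$ vanish. Replace $\sigma$ and $M$ by a common multiple so that all $c_{sl}$ are integers. Corollary 2.2, applied to the very general divisor $Z'\cup Z_h$, gives
$$\phi_l=\phi'_l\prod_{s\in L^\circ}\big(G_s/(G_jh)\big)^{c_{sl}}\qquad(l\in J).\tag{6.1}$$
Here $\phi_l'$ is a monomial in $h$ and the $G_i$ with $i\ne l,m$. For $i\in J\setminus\{l\}$, let $b_{li}$ be the exponent of $G_i$ in $\phi'_l$.

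Apply (K1) on $\widetilde X$. The tame symbols on the exceptional curves are constant, so
$$\operatorname{div}\psi_s=-\sum_{l\in J}c_{sl}\,(C_s\cdot Z_l)-\sum_{\substack{i,l\in J\\ i<l}}\ \sum_{q\in D_{il}\cap C_s}(b_{il}+b_{li})[q].$$
Each point $q\in D_{il}$ lies on some $C_s$ with $s\in L^\circ$. Lemma 5.1 therefore gives $b_{il}+b_{li}=0$. Taking degrees then gives $\sum_lc_{sl}e_l=0$. Hence
$$\psi_s=\chi_s\prod_{l\in J}G_l^{-c_{sl}},\qquad\operatorname{div}\chi_s=0.\tag{6.2}$$
Almost all $\chi_s$ equal $1$, and $\chi_s$ is constant when $C_s$ is smooth.

Similarly, (K1) shows that $\operatorname{div}\phi_j$ is supported on $Z_h\cup\bigcup_{l\in J}Z_l$. By Corollary 2.2, $\phi_j$ is a monomial in $h$ and the $G_l$, $l\in J$.

**Step 3: the value at a base point.** Let $p\in D$. The only curves through $p$ on which $\sigma$ can have a nontrivial tame symbol are $Z_j$ and the $C_s$. These curves are smooth at $p$, and their tame symbols are units at $p$.

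For each such curve $Y$ with nontrivial tame symbol, choose a local equation $f_Y$ and a unit $u_Y\in\mathcal O_{X,p}$ lifting the tame symbol. By (K3), $\sigma-\sum_Y\{f_Y,u_Y\}$ comes from $K_2(\mathcal O_{X,p})$. So its tame symbol on $E_p$ is trivial.

Each $f_Y$ has order one along $E_p$. We conclude that
$$a_{mj}(p)^M=\phi_j(p)\prod_s\psi_s(p)=\Phi(p)\prod_s\chi_s(p),\tag{6.3}$$
where $\Phi$ is a monomial in $h$ and the $G_l$, $l\in J$, independent of $p$.

**Step 4: the case $e\ge2$.** All the $\chi_s$ are constant by Lemma 4.2. It remains to show that $h$ does not occur in $\Phi$ when $e>e_j$.

Take $p\ne p'$ in $D$, with homogeneous coordinates algebraic over the field of definition of $Z$. By Lemma 3.2, $a_{mj}(p)/a_{mj}(p')$ is algebraic over that field. So are the ratios $G_l(p)/G_l(p')$. But $h(p)/h(p')$ is transcendental over it. Hence the exponent of $h$ is zero, which finishes this case.

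**Step 5: the case $e=1$, descent.** Now $h=1$, and $L$ is a $k_0$-generic line. Index by $\alpha$ the curves $Z_1,\dots,Z_{m-1}$ and the finitely many $C_s$ that occur in Step 2. Apart from the factors $\chi_s$, the tame symbol of $\sigma$ on the curve $\alpha$ is a monomial in the other $G_\beta$. Denote its exponents by $b_{\alpha\beta}$, and put $b_{\alpha\alpha}=0$.

The matrix $(b_{\alpha\beta})$ has row sums zero. It is also antisymmetric:

* for two indices in $J$, this was shown in Step 2;
* for $(l,s)$ with $l\in J$, compare (6.1) and (6.2);
* for $(l,j)$ with $l\in J$, apply (K1) at a point of $D_{lj}$;
* for two members of $L$, both exponents are zero.

So for a general linear form $x_0$, the element $\sum_{\alpha<\beta}b_{\alpha\beta}\{G_\alpha/x_0,G_\beta/x_0\}$ has these monomials as its tame symbols, up to constants on hyperplane sections. Subtracting it from $\sigma$ shows that $(\chi_s)$ lies in the space $R$ of Lemma 4.3.

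Let $g\in\operatorname{Aut}(\mathbb C/k(\eta))$. By Lemma 4.3 and (6.3), there is a constant $c_g$ such that
$$g\big(a_{mj}(p)^M\big)=c_g\,a_{mj}(gp)^M\qquad(p\in D).$$
Since $a$ is normalized, $c_g^{|D|}=1$. Replace $M$ by $M|D|$. Then $a_{mj}^M$ is equivariant. Hence there is a rational function $\varphi$ on the $k$-variety
$$\mathcal D=\{(y,s)\in Z_j\times P:y\in C_s\}$$
with $a_{mj}(p)^M=\varphi(p,\eta)$ for every $p\in D$.

**Step 6: the case $e=1$, conclusion.** The projection $\rho:\mathcal D\to Z_j$ is a projective bundle. The projection $\pi:\mathcal D\to P$ is finite away from $v$, and $\pi^{-1}(v)$ has codimension $N-1\ge2$. So each prime divisor $E\subset\mathcal D$ lies over a prime divisor $\Delta\subset P$.

Now take $F$ finite over $k(\eta)$, and choose $\nu$ centred on $\Delta$. Let $t$ be a local equation of $\Delta$, and let $(y,s)$ be a generic point of $E$ over the reduction $s$ of $\eta$. The ramification index of $\pi$ along $E$ is $\epsilon=(C_s\cdot Z_j)_y$.

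Exactly $\epsilon$ points $p\in D$ reduce to $y$. Each satisfies $\nu(\varphi(p,\eta))=\nu(t)\operatorname{ord}_E(\varphi)/\epsilon$. So the coefficient of $y$ in $Mz_j(\nu)$ is $\nu(t)\operatorname{ord}_E\varphi$.

By Proposition 5.2, $\operatorname{ord}_E(\varphi)/\epsilon$ depends only on $\Delta$, unless $E$ is a fibre of $\rho$ over $\Sigma$. Thus
$$\operatorname{div}\varphi=\pi^*\Theta+\rho^*\theta$$
for $\mathbb Q$-divisors $\Theta$ on $P$ and $\theta$ on $Z_j$, with $\theta$ supported on $\Sigma$.

Restricting to a general fibre of $\rho$ gives $\deg\Theta=0$. So a positive power of $\varphi$ equals $\pi^*f\cdot\rho^*f'$, where $f'$ is a function on $Z_j$ with divisor supported on $\Sigma$. By Corollary 2.2, $f'$ is a monomial in the $G_l$, $l\in J$. Evaluating at $(p,\eta)$ finishes the proof. ∎

## 7. Proof of Theorem B

**Symbols span $I(Z)\otimes\mathbb Q$.** We use induction on $m$. For $m=1$ the group is zero.

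Let $m\ge2$, and let $a$ be normalized. By Proposition 6.1, after replacing $a$ by a power we have
$$a_{mj}(p)=b_j\prod_{l\ne j,m}G_l(p)^{c_{jl}},\qquad\sum_lc_{jl}e_l=0.$$

We claim that $c_{jl}=-c_{lj}$. Choose $q\in D_{jl}$. Take $\nu$ as in Section 5, centred on the hyperplane of curves through $q$, and let $t$ be a local equation of that hyperplane.

By the transversality in Lemma 5.1, exactly one point $p\in D_{mj}$ and one point $p'\in D_{ml}$ reduce to $q$. They satisfy
$$\nu(G_l(p))=\nu(G_j(p'))=\nu(t)>0,$$
where the forms are trivialized near $q$. Hence (5.2) says that
$$\nu(t)(c_{jl}+c_{lj})[q]+\sum_{i<m}\nu(b_i)\,(C_s\cdot Z_i)$$
is principal on $C_s$. Lemma 5.1 proves the claim.

Thus $c\in\bigwedge^2\Lambda'$, where $\Lambda'\subset\Lambda$ is the lattice of $Z'$. Choose $\mu\in\Lambda\otimes\mathbb Q$ with $\mu_m=1$, and work in $I(Z)\otimes\mathbb Q$.

By (2.1), dividing $a$ by the image of $\mu\wedge c$ makes each $a_{mj}$ equal to the constant $b_j$. Weil reciprocity on $Z_m$ then shows that $b=(b_j)$ lies in $\Lambda'\otimes\mathbb C^*\otimes\mathbb Q$. Dividing by the image of $\mu\wedge b$ makes every $a_{mj}$ trivial. What remains lies in $I(Z')\otimes\mathbb Q$, and induction applies.

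**Injectivity.** Let $p\neq p'$ be points of $D_{ij}$, with homogeneous coordinates algebraic over the field of definition of $Z_i$ and $Z_j$. The ratios $G_l(p)/G_l(p')$, for $l\ne i,j$, are algebraically independent. So by (2.1), the function $a_{ij}$ modulo torsion determines first the exponents $c_{ijl}$, and then the constant factor. This proves the isomorphism in Theorem B.

**Integer coefficients.** We use the Beilinson–Lichtenbaum theorem [V]: for a smooth complex variety, motivic and étale cohomology with coefficients $\mathbb Z/n(q)$ agree in degrees at most $q$. Since $U$ is an affine surface,
$$CH^3(U,3)/n\hookrightarrow H^3_{\mathcal M}(U,\mathbb Z/n(3))=H^3_{\text{ét}}(U,\mu_n^{\otimes3})=0.$$
So $CH^3(U,3)$ is divisible. We have shown that $\partial_2\otimes\mathbb Q$ is onto. It therefore suffices to show that the image of $\partial_2$ contains every $a\in I(Z)$ with $a^n=1$.

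Identify $\mu_n$ with $\mathbb Z/n$. By Weil reciprocity, $\sum_{j,p}a_{ij}(p)[p]$ bounds a topological 1-chain on $Z_i$ with coefficients in $\mathbb Z/n$. These chains add up to a 1-cycle on $Z$.

By the Lefschetz theorem, $H_1(Z_1,\mathbb Z/n)\to H_1(X,\mathbb Z/n)$ is onto. So after changing the chain on $Z_1$, we may assume that the cycle bounds in $X$. It then comes from a class in
$$H_2(X,Z;\mathbb Z/n)\cong H^2(U,\mathbb Z/n)\cong H^2_{\mathcal M}(U,\mathbb Z/n(3)),$$
whose double residues are the $a_{ij}(p)$, up to a common sign.

The Bockstein map commutes with residues up to sign, and on a point it is the inclusion $\mu_n\subset\mathbb C^*$. So the Bockstein of this class is an element of $CH^3(U,3)$ that maps to $a^{\pm1}$. ∎

## 8. Sharpness, and higher dimension

*Proof of Corollary C.* For $d\ge3$, no $Z_i$ is rational, and Theorems A and B apply.

For $d=1$, the projective bundle formula gives $CH^{r+1}(X,r)=H\cdot K_r^M(\mathbb C)$. This group is divisible, so the constant classes on $Z_1$ map onto it. Hence $\partial_r$ is surjective.

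For $d=2$, take two very general plane sections. In suitable coordinates on $X=\mathbb P^1\times\mathbb P^1$ they are
$$Z_1=\{y=x\},\qquad Z_2=\{y=\lambda x\},$$
with $\lambda$ transcendental. Define $\theta:CH^{r+1}(X,r)\to K_r^M(\mathbb C)$ by intersecting with $\{y=1\}-\{x=1\}$ and pushing forward to a point.

Each $Z_i$ is rational and has intersection number zero with this divisor. So $\theta$ kills the image of $CH^r(Z_i,r)=K_r^M(\mathbb C)$, and it induces a map on $\operatorname{coker}\partial_r$.

The cycle $\zeta=(Z_1,x)+(Z_2,x^{-1})\in CH^1(Z,1)$ has $\theta(\zeta)=\lambda$. For $b\in\mathbb C^*$, the cycle $\zeta\cdot b\in CH^2(Z,2)$ has $\theta(\zeta\cdot b)=\{\lambda,b\}$. If $\lambda$ and $b$ are algebraically independent, this symbol has infinite order, since $d\log\lambda\wedge d\log b\ne0$ in $\Omega^2_{\mathbb C/\mathbb Q}$. So neither $\partial_1$ nor $\partial_2$ is surjective, even rationally. ∎

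Theorem B needs no genericity of the surface, so it applies to the two-dimensional strata of a divisor in any dimension.

**Corollary D.** *Let $X\subset\mathbb P^N$ be smooth and connected, of dimension $n\ge2$ and degree at least 3. Let $Z$ be a very general union of hypersurface sections, and assume (a) or (b). Then every class in $CH^{n+1}(U,n+1)\otimes\mathbb Q$ has the same iterated residues, at all $n$-fold points of $Z$, as a rational combination of symbols of units on $U$.*

*Proof.* Apply Theorem B on each surface $Z_{i_1}\cap\dots\cap Z_{i_{n-2}}$. For $I=(i_1,\dots,i_n)$, the iterated residue at $p\in\bigcap_{i\in I}Z_i$ has a unique expression $b_I\prod_{l\notin I}G_l(p)^{c_{I,l}}$ in $\mathbb C^*\otimes\mathbb Q$, with $b_I$ and $c_{I,l}$ independent of $p$.

Both $b$ and $c$ are alternating in $I$, because iterated residues are. By Theorem B, $c$ is also alternating in its last three indices, and both tensors have zero contraction with $(e_1,\dots,e_m)$. Hence $c\in\bigwedge^{n+1}\Lambda\otimes\mathbb Q$ and $b\in\bigwedge^n\Lambda\otimes\mathbb C^*\otimes\mathbb Q$. These give the required symbols. ∎
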